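\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\PP}{\mathbb P}\newcommand{\FF}{\mathbb F}
\newcommand{\sO}{\mathcal O}\newcommand{\sX}{\mathcal X}\newcommand{\sY}{\mathcal Y}
\newcommand{\sZ}{\mathcal Z}\newcommand{\sW}{\mathcal W}\newcommand{\sS}{\mathcal S}
\newcommand{\sE}{\mathcal E}\newcommand{\sD}{\mathcal D}\newcommand{\sC}{\mathcal C}
\newcommand{\sM}{\mathcal M}\newcommand{\sN}{\mathcal N}\newcommand{\sT}{\mathcal T}
\newcommand{\sA}{\mathcal A}\newcommand{\sU}{\mathcal U}\newcommand{\sL}{\mathcal L}
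\newcommand{\HHom}{\mathcal{H}om}\newcommand{\EEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mov}{Mov}\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title[Non-commutative resolutions of log del Pezzo cones]{Non-commutative crepant resolutions for\\ anticanonical cones over log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the anticanonical cone over a log del Pezzo surface has a non-commutative crepant resolution whenever the surface is non-exceptional in the sense of Shokurov. This covers all log del Pezzo surfaces outside a bounded family, with no restriction on the quotient singularities, the Picard rank or the anticanonical system. For these surfaces, the total space of the canonical bundle of the canonical stack has a tilting sheaf. The proof transports resolutions along birational maps of Fano orbifolds, using variation of stability in one direction and universal extensions in the other.
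\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a log del Pezzo surface: $X$ is projective, its singularities are quotient singularities, and $-K_X$ is ample. Write $\sX$ for its canonical stack and $\sZ$ for the total space of $\omega_\sX$. The Calabi--Yau orbifold $\sZ$ is a stacky crepant resolution of the spectrum of the Gorenstein ring
\[
R(X)=\bigoplus_{n\geq 0}H^0(X,-nK_X).
\]
A \emph{non-commutative crepant resolution} (NCCR) of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M\neq0$ reflexive, which is maximal Cohen--Macaulay and has finite global dimension \cite{VdB04}.

Gugiatti and Rota \cite{GR} observe that $\sX$ has a full exceptional collection, and construct explicit collections and a tilting complex for the Johnson--Koll\'ar surfaces
\begin{equation}\label{eq:JK}
X_{8k+4}\subset\PP(2,2k+1,2k+1,4k+1).
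\end{equation}
The tilting problem on $\sZ$ asks for much more, since higher cohomology must vanish after all anticanonical twists at once. We solve it for almost all $X$. Recall that $X$ is \emph{exceptional} if $(X,B)$ is klt for every effective $\Q$-divisor $B\sim_\Q-K_X$. (This use of the word is unrelated to exceptional collections.)

\begin{thm}[= Theorem \ref{thm:final}]\label{thm:main}
Let $X$ be a non-exceptional log del Pezzo surface. Then $R(X)$ has a graded NCCR $\Lambda$, and $\sZ$ has a tilting sheaf with endomorphism algebra $\Lambda$. In particular $D^b(\Coh\sZ)\simeq D^b(\operatorname{mod}\Lambda)$.
\end{thm}

Log del Pezzo surfaces are unbounded, even in Picard rank one, whereas the exceptional ones are bounded \cite[Theorem 1.3]{Bir}. Hence:

\begin{corollary}
The conclusions of Theorem \ref{thm:main} hold for all log del Pezzo surfaces outside a bounded family. In particular, they hold as soon as the list of singularities of $X$ avoids finitely many possibilities.
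\end{corollary}

The hypothesis is often easy to check. It holds if $|-K_X|\neq\varnothing$. By counting sections, it holds if $X$ has a point $\C^2/G$ with $|G|\,K_X^2>4$. It also holds for the surfaces \eqref{eq:JK}, which have $|-K_X|=\varnothing$: take for $B$ one half of the divisor of the coordinate of weight $2$, which has four branches through one point.

\smallskip

To prove the theorem we allow the surface to acquire orbifold structure along curves, and compare the anticanonical rings of birational orbifolds. There are two tools for this.

The first says that an NCCR of a threefold singularity induces NCCRs at all points of its crepant partial resolutions (Theorem \ref{thm:descent}). It implies that NCCRs persist when log discrepancies increase (Proposition \ref{prop:dom}). The second goes in the opposite direction: it lifts an NCCR along a birational morphism of orbifolds, under conditions on the stabilizers (Proposition \ref{prop:up}).

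If $X$ is non-exceptional, then some divisor $E$ over $X$ can be given an arbitrarily large orbifold order $m$ without leaving the class of Fano orbifolds. A congruence on $m$ secures the conditions on the stabilizers. The minimal model program then reduces the problem to quotient singularities, to two kinds of ruled orbifolds, and to root stacks along tubular curves. We treat these directly.

\subsection{Related works and further problems}
NCCRs of $R(X)$ were constructed by Van den Bergh for smooth $X$ \cite[Proposition 7.3]{VdB04}, and by Tomonaga for $X$ with Du Val singularities \cite[Theorem 4.7]{Tom}. Both classes are bounded. In the smooth case, Nordskova and Van den Bergh \cite{NV} classify the NCCRs by geometric helices. For toric $X$, existence follows from dimer models \cite{Bro,IUb}. Chan \cite{Cha} studies the related existence problem for $2$-hereditary tilting bundles on weighted surfaces. A crepant resolution alone does not guarantee an NCCR, even in dimension three \cite{Dao}.

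Several earlier ideas enter the proof. Proposition \ref{prop:dom} is a non-toric form of the removal of a corner from a lattice polygon, carried out by Ishii and Ueda with the special McKay correspondence \cite{IUb}. The monotone wall-crossing in Section \ref{ssec:walls} adapts an argument of Craw and Ishii \cite[\S8]{CI}; see also Yamagishi \cite{Yam}. Universal extensions are used as in \cite{HP,GR}. The divisor $E$ is a tiger in the sense of Keel and McKernan \cite{KMc}.

Two questions are not settled here. The first is whether Theorem \ref{thm:main} holds for every exceptional surface; the sporadic families of \cite{JK} provide test cases. The second is whether the tilting sheaf can always be chosen to be the pull-back of a vector bundle on $\sX$.

\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects facts on NCCRs and orbifolds. Section \ref{sec:descent} proves descent to partial resolutions. Section \ref{sec:ops} contains the two birational operations and the direct constructions. In Section \ref{sec:bir} we combine them to resolve the vertex of $\Spec R(X)$, and in Section \ref{sec:final} we produce the grading and the tilting sheaf.

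\subsection*{Notation and conventions}
The ground field is $\C$, and $D(-)$ is the bounded derived category of coherent sheaves. We follow \cite{KM} for singularities of pairs, and write $A_{Y,\Delta}$ for log discrepancies. Threefolds are normal, Gorenstein and canonical. A \emph{henselian threefold singularity} is the henselization of the local ring of a closed point on such a variety. A \emph{crepant model} is a projective birational crepant morphism from a normal scheme. All ample models that we use exist by \cite{BCHM}.

\section{Preliminaries}\label{sec:prelim}

We recall the properties of NCCRs in \ref{ssec:nccr}, universal extensions in \ref{ssec:univ}, and orbifold surfaces in \ref{ssec:orb}.

\subsection{Non-commutative crepant resolutions}\label{ssec:nccr}
A reflexive sheaf $P$ on a threefold \emph{gives an NCCR at $p$} if $\End(P_p)$ is an NCCR. This condition is open and can be checked after completion. We call a closed point \emph{good} if its henselian local ring has an NCCR. We use three standard facts.

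\begin{enumerate}
\item[(N1)] If a three-dimensional ring $R$ has an NCCR, then every reflexive module with Cohen--Macaulay endomorphism ring is a summand of a module giving an NCCR \cite[Corollary 4.18, Proposition 5.11]{IW}.
\item[(N2)] Consider a crepant resolution of $\Spec R$ by a scheme, by an orbifold, or by a crepant model with a sheaf of NCCRs. If $P$ classically generates its derived category and $\Hom(P,P[i])=0$ for $i>0$, then $P$ is tilting and $\End(P)$ is an NCCR.
\item[(N3)] For a finite subgroup $G\subset\SL_3(\C)$, the skew group algebra is an NCCR of $\C^3/G$.
\end{enumerate}
For (N2), Grothendieck duality makes $\RHom(P,P)$ self-dual over $R$. It is therefore concentrated in degree zero and Cohen--Macaulay. The derived equivalence gives finite global dimension, and $\End(P)$ is the endomorphism ring of a reflexive module because this holds in codimension one.

\subsection{Universal extensions}\label{ssec:univ}
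Let $R$ be a henselian threefold singularity and $V\to\Spec R$ a crepant model with fibres of dimension at most one. Then $H^1(\sO_V)=0$, and $H^1$ is right exact. Call a reflexive sheaf $P$ \emph{rigid} if $H^1(\EEnd P)=0$. Sheaves of rank one are rigid.

\begin{lemma}\label{lem:univ}
Let $P_1,\dots,P_n$ be rigid. There is a rigid sheaf $T$ which has locally the same additive closure as $\bigoplus P_i$. If $\bigoplus P_i$ gives an NCCR at every closed point of $V$, then $R$ has an NCCR.
\end{lemma}

\begin{proof}
Take $\sO(1)$ sufficiently ample, and let $Q_1,\dots,Q_{2n}$ be the sequence
\[
P_1(1),\dots,P_n(n),\ P_1(n+1),\dots,P_n(2n).
\]
Then $H^1\HHom(Q_i,Q_j)=0$ for $i\leq j$. Suppose that $T_{j-1}$ is rigid and is built from $Q_1,\dots,Q_{j-1}$ by locally split extensions. Generators of $H^1\HHom(Q_j,T_{j-1})$ define a locally split sequence
\[
0\to T_{j-1}^{\oplus s}\to Q_j'\to Q_j\to0
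\]
with $H^1\HHom(Q'_j,T_{j-1})=0$. The long exact sequences show that $T_j=T_{j-1}\oplus Q_j'$ is rigid. Put $T=T_{2n}$.

Two sections generate $\sO(n)$. By their Koszul complex, $T$ generates all $P_i(i+kn)$ with $k\in\Z$. Hence it generates the derived category of $\EEnd(\bigoplus P_i)$, and (N2) applies.
\end{proof}

\subsection{Orbifold surfaces}\label{ssec:orb}
An \emph{orbifold} is a projective klt surface pair $(Y,\Delta)$ with $\Delta=\sum(1-1/m_i)C_i$. We identify it with the smooth Deligne--Mumford stack $\sY$ that has coarse space $Y$, trivial generic stabilizer, and stabilizers of order $m_i$ along $C_i$. Set $H_Y=-(K_Y+\Delta)$. The orbifold is \emph{weak Fano} if $H_Y$ is nef and big. In that case put
\[
R(Y,\Delta)=\bigoplus_{n\geq0}H^0(Y,\lfloor nH_Y\rfloor),\qquad
Z_Y=\Spec_Y\bigoplus_{n\geq0}\sO_Y(\lfloor nH_Y\rfloor).
\]
The variety $Z_Y$ is the coarse space of the total space of $\omega_\sY$, and is a crepant model of $\Spec R(Y,\Delta)$. We call $(Y,\Delta)$ \emph{good} if the vertex of this cone is good.

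\begin{lemma}\label{lem:abelian}
Let $(Y,\Delta)$ be weak Fano, and let $g\colon Y\to W$ be a birational morphism to a normal surface or a $\PP^1$-fibration. Suppose that the stabilizers of $\sY$ over $x\in W$ are abelian. Then all points over $x$ of
\[
Z_g=\Spec_W\bigoplus_{n\geq0}g_*\sO_Y(\lfloor nH_Y\rfloor)
\]
are good.
\end{lemma}

\begin{proof}
Henselize $W$ at $x$. At a point of $\sY$ over $x$, choose coordinates which diagonalize the stabilizer. An axis which is not an orbifold curve can be perturbed so that it does not lie in the fibre. Each axis is then a smooth component of the fibre or a germ finite over the base, so it defines a divisor on $\sY$. We obtain finitely many line bundles whose fibres contain all characters of all stabilizers over $x$.

The corresponding rank one sheaves on $Z_Y$ give an NCCR at every point over $x$, by (N3). The crepant model $Z_Y\to Z_g$ has fibres of dimension at most one, so Lemma \ref{lem:univ} applies.
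\end{proof}

\section{Descent to partial resolutions}\label{sec:descent}

This section proves the following statement. We realize the model as a moduli space of semistable modules, for a carefully chosen stability parameter.

\begin{thm}\label{thm:descent}
If a henselian threefold singularity $R$ has an NCCR, then every closed point of every crepant model of $\Spec R$ is good.
\end{thm}

\subsection{Moduli of modules}
By (N1), choose a basic NCCR $\Lambda=\End(\bigoplus_{a=0}^nM_a)$ with $M_0=R$. Here ``module'' means a $\Lambda$-module of finite length, and ``compact'' means contained in the closed fibre. Put $\delta=(\operatorname{rk}M_a)_a$ and $\Theta=\delta^\perp\subset\RR^{n+1}$. A module $X$ is $\theta$-semistable if $\theta(X)=0$ and $\theta\geq0$ on its submodules. Its \emph{$\theta$-factors} are its Jordan--H\"older factors in the category of $\theta$-semistable modules.

The hyperplanes $d^\perp$, for dimension vectors $0<d<\delta$, cut $\Theta$ into open \emph{cells}. For a cell $C$, the main component $Z_C$ of the moduli space of stable modules of dimension $\delta$ is a projective crepant resolution. Its universal family $\sM=\bigoplus\sM_a$, with $\sM_0=\sO$, is dual to a tilting bundle $T$ \cite[Theorem 6.3.1]{VdB04}. We identify modules with complexes on $Z_C$ through $\RHom(T,-)$, so that $\sO_z$ is the module parametrized by a closed point $z$.

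The $Z_C$ are isomorphic in codimension one. So they share one space $\Pic_\RR$, in which numerically trivial classes vanish. Define
\[
\varphi_C\colon\Theta\to\Pic_\RR,\qquad\varphi_C(\theta)=\sum\theta_a\det\sM_a.
\]
This map is surjective because $T$ generates.

For rational $\theta\in\overline C$, the class $\varphi_C(\theta)$ is pulled back from an ample class on the moduli space of $\theta$-semistable modules \cite{Kin}. Let $\pi\colon Z_C\to V_\theta$ be the contraction that it defines. The $\theta$-factors of $\sO_z$ are constant on the fibres of $\pi$, and only finitely many fibres have the same factors. Neither $V_\theta$ nor $\varphi_C(\theta)$ depends on the cell with $\theta\in\overline C$. Thus the $\varphi_C$ glue to a continuous piecewise linear map $\varphi$.

For a compact prime divisor $S$, let $\mu_S^C(X)$ be the alternating sum of the lengths of the cohomology sheaves of $X$ at the generic point of $S$. This is a linear function of the dimension vector which vanishes on $\delta$, so $\mu^C_S\in\Theta$.

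\begin{lemma}\label{lem:mu}
\begin{enumerate}[(i)]
\item $\varphi_C(\mu_S^C)=0$.
\item If cells $C,C'$ share a wall in $\gamma^\perp$, then $\mu_S^C(\gamma)=\mu_S^{C'}(\gamma)$.
\item Let $X$ be a module with $\Hom(\sO_z,X)=0$. Near $z$, it is a complex of free sheaves in degrees $[-2,0]$. If also $\Hom(X,\sO_z)=0$, then near $z$ it is $\mathcal G[1]$ for a sheaf $\mathcal G$ with empty or purely divisorial support. In that case $\mu^C_S(X)\leq0$ for $S\ni z$, with equality only if $S\not\subset\Supp X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a compact curve $\ell$, Riemann--Roch gives
\begin{equation}\label{eq:curve}
\varphi_C(\theta)\cdot\ell=\theta(\sO_\ell),
\end{equation}
which proves (i).

Taking first Chern classes of projective resolutions gives $\sum_S\mu_S^C(\gamma)S=-\varphi_C(\chi(\gamma,-))$. The Euler form $\chi$ is antisymmetric, so $\chi(\gamma,-)$ lies in $\gamma^\perp$, where $\varphi_C=\varphi_{C'}$. Compact divisors are linearly independent, and (ii) follows.

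For (iii), $\Ext^i(X,\sO_z)$ vanishes outside $[0,3]$, and $\Ext^3(X,\sO_z)=\Hom(\sO_z,X)^*$. This bounds the minimal free complex at $z$. A generically exact complex in degrees $[-2,-1]$ is an injective square matrix.
\end{proof}

\subsection{Choice of a stability parameter}\label{ssec:walls}
For rational $\theta$, let $\mathfrak D$ be the set of compact divisors whose image in $V_\theta$ is not a point. Call a $\theta$-stable module \emph{fixed} if it is a $\theta$-factor of $\sO_z$ for general $z$ in some compact divisor. There are finitely many fixed modules. Hence, over all but finitely many closed points of $V_\theta$, some factor is not fixed.

\begin{proposition}\label{prop:theta}
After changing $\theta$ without changing $\varphi(\theta)$, there is a cell $C$ with $\theta\in\overline C$ such that
\begin{equation}\label{eq:star}
\mu_S^C(N)=0\quad\text{for all $S\in\mathfrak D$ and all submodules $N\subset\sO_z$ with $\theta(N)=0$.}
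\end{equation}
\end{proposition}

\begin{proof}
We only consider cells whose closure contains $\theta$. For each $S\in\mathfrak D$, choose a point $s\in S$ near which all the $Z_C$ are isomorphic, and such that $\sO_s$ has a non-fixed $\theta$-factor $F$. Pull the universal families back along a general arc $\Spec\C[[t]]$ through $s$. This gives $\Lambda$-stable lattices $\sL_C$ in one $\C((t))$-vector space.

Their reductions are $\theta$-semistable and have the same factors. Quotients of nested rescalings of these lattices are therefore $\theta$-semistable. Let $w(X)=\dim X-c\,[X:F]$, with $c$ chosen so that $w(\sO_s)=0$. There is a function $h_S$ on cells such that
\[
h_S(C')-h_S(C)=w(\sL_{C'}/t^j\sL_C)\quad\text{whenever }t^j\sL_C\subset\sL_{C'}.
\]
Put $h=\sum_{S\in\mathfrak D}h_S$.

\smallskip\noindent\textbf{Claim.} \emph{Let $C,C'$ share a wall in $\gamma^\perp$, with $\gamma$ positive on $C$. Suppose that some $\sO_z$ is strictly semistable for a general $\theta_1$ on the wall, and that $\mu^C_{S_0}(\gamma)>0$ for some $S_0\in\mathfrak D$. Then $h(C)<h(C')$.}

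\smallskip
On $Z_C$, a submodule $0\neq N\subsetneq\sO_z$ with $\theta_1(N)=0$ has class $a\delta+b\gamma$ with $b>0$. Thus
\begin{equation}\label{eq:pos}
\mu^C_{S_0}(N)>0.
\end{equation}
Fix $S\in\mathfrak D$, with its $s$ and $F$. Let $N\subset\sO_s$ be a minimal $\theta_1$-semistable submodule having $F$ as a $\theta$-factor. Every non-zero $\theta_1$-semistable quotient of $N$ also has $F$ as a $\theta$-factor. So $\Hom(N,\sO_z)=0$ for general $z\in S_0$, and clearly $\Hom(\sO_z,N)=0$ for $z\ne s$. Lemma \ref{lem:mu}(iii) and \eqref{eq:pos} force $N=\sO_s$.

Rescale so that $\sL_C\subset\sL_{C'}$ and $\sL_C\not\subset t\sL_{C'}$. The kernel of the map between the reductions is a proper $\theta_1$-semistable submodule of $\sO_s$, so it has no factor $F$. Neither does the cokernel. The module $\sL_{C'}/\sL_C$ is filtered by quotients of this cokernel. Hence $h_S(C)\leq h_S(C')$, with equality only if the lattices coincide.

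If they coincide for $S=S_0$, then $\sO_s$ is $\theta_1$-stable. A proper non-zero $\theta_1$-semistable submodule of some $\sO_z$ then has no maps to or from $\sO_s$. This contradicts \eqref{eq:pos} and Lemma \ref{lem:mu}(iii), and proves the claim.

\smallskip
Now choose $C$ minimizing $h$. Let $\mathcal K$ be the cone generated, modulo $\delta$, by the submodules $N\subset\sO_z$ with $z\in Z_C$ and $\theta(N)=0$. Near $\theta$, the parameters for which all these $\sO_z$ are stable form the interior of $\mathcal K^\vee$. All cells in that region have the same universal family, and so the same value of $h$.

An extremal ray $\gamma$ of $\mathcal K$ defines a facet of the region. If $\mu_S^C(\gamma)<0$ for some $S\in\mathfrak D$, then the claim and Lemma \ref{lem:mu}(ii) show that crossing this facet decreases $h$. Thus $\mu_S^C\geq0$ on $\mathcal K$ for all $S\in\mathfrak D$.

Replace $\theta$ by $\theta+\epsilon\sum_{S\in\mathfrak D}\mu^C_S$, for small rational $\epsilon>0$. This parameter lies in the closure of the same region and satisfies \eqref{eq:star}. By Lemma \ref{lem:mu}(i), its image under $\varphi$ is unchanged.
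\end{proof}

\subsection{Local tilting}

\begin{proposition}\label{prop:local}
Assume \eqref{eq:star}. Then every submodule $N\subset\sO_z$ with $\theta(N)=0$ is supported on the fibre of $\pi$ through $z$, and every closed point of $V_\theta$ is good.
\end{proposition}

\begin{proof}
Let $\sA$ be the category of $\theta$-semistable modules each of whose factors occurs in some $\sO_z$. Each $\mu_S=\mu^C_S$ with $S\in\mathfrak D$ vanishes on $\sA$. Let $\sA_y\subset\sA$ consist of the objects supported on $Z_y=\pi^{-1}(y)$.

\smallskip\noindent\textbf{Step 1:} \emph{$\sA_y$ is closed under kernels and cokernels.}

The image $I$ of a morphism in $\sA_y$ has no maps to or from $\sO_z$ for $z\notin Z_y$. By Lemma \ref{lem:mu}(iii), its support outside $Z_y$ consists of divisors contracted to other points. That part splits off. It vanishes because $I$ is a quotient of an object supported on $Z_y$.

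\smallskip
Call $y$ \emph{admissible} if the $\sO_z$, for $z\in Z_y$, have altogether only finitely many composition factors $X_1,\dots,X_r$ in $\sA_y$.

\smallskip\noindent\textbf{Step 2:} \emph{if $y$ is admissible, then $T$ is tilting over $\sO_{V_\theta,y}$, and the $X_i$ are the simple modules of its endomorphism algebra.}

Having a filtration by the $X_i$ is a constructible condition, so it holds at all geometric points of $Z_y$. The localizing subcategory generated by the $X_i$ thus contains all residue fields of $Z_y$. Hence it contains all complexes supported on $Z_y$. Passing to compact objects, the $X_i$ classically generate the subcategory of $D(Z_C)$ with support on $Z_y$. They are pairwise non-isomorphic simple objects with no negative extensions, so their extension closure is the heart of a bounded t-structure on it.

Let $K$ be the Koszul complex of a system of parameters at $y$. Then $\Hom(T\otimes K,X_i[j])=0$ for $j<0$. So $T\otimes K$ lies in non-positive degrees for this t-structure, and $\RHom(T,T\otimes K)$ has no positive cohomology. By Nakayama's lemma, $R^j\pi_*\EEnd T$ vanishes at $y$ for $j>0$. The heart defined by this local tilting bundle contains the previous one, so the two coincide.

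\smallskip\noindent\textbf{Step 3:} \emph{let $N\subset\sO_z$ lie in $\sA$, and put $\sN=\mathbf R\pi_*(\sM\otimes N)$. Suppose that $\dim\Supp\sN\leq1$ and that $\sN$ is a sheaf in degree zero outside a finite set. Then $N\in\sA_{\pi(z)}$.}

First, $\theta$ vanishes on sheaves supported on a fibre $Z_y$. Indeed, on the reduced scheme of Jordan--H\"older filtrations, which is proper and surjective over $Z_y$, the family $\sM$ is filtered by stable factors tensored with line bundles. So $\sum\theta_a[\sM_a]$ vanishes there, and we conclude by Riemann--Roch.

By \eqref{eq:star}, the class of $N$ is a combination of such sheaves and of structure sheaves of curves. Let $A$ be an ample line bundle on $V_\theta$ with $\pi^*A=k\varphi(\theta)$. Then \eqref{eq:curve} gives
\[
\chi(\sN\otimes A)-\chi(\sN)=k\operatorname{rk}(\sM)\,\theta(N)=0.
\]
So $\sN$ has finite support. Since $T$ generates locally over $V_\theta$, the complex $N$ is supported on finitely many fibres. A summand on a fibre missing $z$ maps to zero in $\sO_z$, and therefore vanishes.

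\smallskip\noindent\textbf{Step 4:} \emph{suppose that $\dim Z_y\leq1$ and that some factor $F$ over $y$ is not fixed. Then $y$ is admissible. If $Z_y=\{z\}$, then $\sO_z$ is $\theta$-stable.}

For $z\in Z_y$, let $N\subset\sO_z$ be minimal in $\sA$ with $F$ as a factor. Let $N'$ be the kernel of the resulting surjection $N\to F$. Neither $N$ nor $F$ has maps to or from the general point of a compact divisor. So the supports of $N$, $F$ and $N'$ contain no member of $\mathfrak D$.

By Lemma \ref{lem:mu}(iii) and the acyclicity lemma, $N$ and $N'$ are sheaves at the generic points of the one-dimensional components of their supports. Step 3 gives $N,N'\in\sA_y$. Consequently $\sO_z$ is $\theta$-stable whenever it is simple in $\sA_y$. This settles the case $Z_y=\{z\}$.

If $Z_y$ is a curve, no $\sO_z$ on it is stable, so none is simple in $\sA_y$. The support of a simple object $X$ therefore contains a component of $Z_y$. By Lemma \ref{lem:mu}(iii), $X$ is a composition factor of $\sO_z$ for every $z$ in that component. Hence there are finitely many simple objects.

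\smallskip\noindent\textbf{Step 5:} \emph{conclusion.}

Let $N\subset\sO_z$ be any submodule in $\sA$. If $S$ is a compact divisor not contracted by $\pi$, its general point is $\theta$-stable by Step 4. Then Lemma \ref{lem:mu}(iii) gives $S\not\subset\Supp N$. Thus $\dim\Supp\sN\leq1$.

All but finitely many points $y\neq\pi(z)$ are admissible, by Step 4. At such a point,
\[
\Hom(N,X_i[j])=0\quad(j<0),\qquad\Hom(X_i,N[j])=0\quad(j\leq0).
\]
By Step 2, the first equality says that $\sN_y$ has no positive cohomology. Its lowest non-zero cohomology, say in degree $q$, has depth at most one. So $\Hom(X_i,N[j])\neq0$ for some $i$ and some $j\leq q+1$, which forces $q=0$. Step 3 now proves the first assertion.

It follows that all $\theta$-factors over any point $y$ lie in $\sA_y$. Every point is therefore admissible, and is good by Step 2 and (N2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
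Let $\Mov\subset\Pic_\RR$ be the cone generated by line bundles without fixed divisors. We show that $\varphi(\Theta)$ contains it. The image is a finite union of rational polyhedral cones, and it meets the interior of $\Mov$. So it suffices to show that it contains a neighbourhood of each of its rational points $\varphi(\theta)$ in that interior.

At such a point $\pi$ is small, and we may assume \eqref{eq:star}. By Proposition \ref{prop:local}, $\sO_z$ is $\theta$-stable outside finitely many fibres of $\pi$. A divisor of strictly semistable modules would be exceptional over $R$. Its image in $V_\theta$ would then meet the closed fibre in positive dimension, which is impossible. Thus the universal families of all cells around $\theta$ agree in codimension one. Near $\theta$, the map $\varphi$ is therefore the surjective linear map $\varphi_C$, as required.

An ample class on a crepant model $V$ defines a rational class in $\Mov$ whose ample model is $V$. Hence $V=V_\theta$ for some $\theta$, and Propositions \ref{prop:theta} and \ref{prop:local} apply.
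\end{proof}

\section{Constructions of good orbifolds}\label{sec:ops}

We prove a gluing statement in \ref{ssec:glue} and use it to compare birational orbifolds in \ref{ssec:compare}. Sections \ref{ssec:ruled} and \ref{ssec:tub} treat the orbifolds at which our reduction will stop.

\subsection{Gluing along a curve}\label{ssec:glue}

\begin{proposition}\label{prop:glue}
Let $R$ be a henselian threefold singularity, and let $V\to\Spec R$ be a crepant model whose closed fibre is an irreducible curve $\ell$. Suppose that all closed points of $V$ are good. Suppose also that there are a $\Q$-Cartier Weil divisor $B$ and an integer $h$ such that $F=\bigoplus_{a=0}^{h-1}\sO(aB)$ gives an NCCR at the general point of $\ell$. Then $R$ has an NCCR.
\end{proposition}

\begin{proof}
Since $H^1(\sO_V)=0$, the reduced curve $\ell$ is $\PP^1$. The sheaf $\EEnd F$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM}. Let $p$ be one of the finitely many closed points at which $F$ does not give an NCCR. By (N1), $F$ is a summand over $\sO^h_{V,p}$ of a module $G_p$ giving an NCCR.

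At the generic point of $\ell$ in $\Spec\sO^h_{V,p}$, the generator $F$ has an endomorphism ring of global dimension two. So $G_p$ is isomorphic there to a direct sum $F'$ of sheaves $\sO(aB)$. The isomorphism extends to the complement of a divisor $D_p$ not containing $\ell$. As $R$ is henselian, $D_p$ is finite over $R$ and embeds as a closed subscheme of $V$. We may therefore glue $G_p$ to $F'|_{V\setminus D_p}$ by Nisnevich descent.

Let $G$ be the sum of the resulting sheaves. Then $F\oplus G$ gives an NCCR everywhere, and $G$ lies locally in the additive closure of $F$ outside the affine scheme $D=\bigcup D_p$.

Let $T$ be the rigid sheaf obtained from the summands of $F$ in Lemma \ref{lem:univ}. Twist $G$ so that $\HHom(T,G)$ is globally generated, and form a locally split extension
\[
0\to T^{\oplus s}\to G'\to G\to0\quad\text{with}\quad H^1\HHom(G',T)=0.
\]
Maps $T\to G$ lift to $G'$. Hence there is a map $e\colon T^{\oplus t}\to G'$ such that $\HHom(T,e)$ is surjective. The map
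\[
\HHom(G',e)\colon\HHom(G',T)^{\oplus t}\to\EEnd G'
\]
is then surjective outside $D$. Its image and its cokernel both have vanishing $H^1$, so $G'$ is rigid. Apply Lemma \ref{lem:univ} to $T$ and $G'$.
\end{proof}

\subsection{Birational comparison}\label{ssec:compare}
Given birational orbifolds, we say that $(Y,\Delta)$ \emph{dominates} $(W,\Delta_W)$ if $A_{Y,\Delta}\leq A_{W,\Delta_W}$ on all divisorial valuations.

\begin{proposition}\label{prop:dom}
A weak Fano orbifold dominated by a good weak Fano orbifold is good.
\end{proposition}

\begin{proof}
Domination gives an inclusion $R=R(Y,\Delta)\subset R'=R(W,\Delta_W)$. The two rings have the same fraction field, and the same $3$-form generates their canonical modules. So every prime divisor of $\Spec R'$ appears on a $\Q$-factorial terminalization $Z$ of $\Spec R$.

Let $f_1,\dots,f_k$ generate $R'$, and let $D$ be the smallest effective divisor on $Z$ with all $f_i\in H^0(Z,D)$. Then $\sO(Z\setminus D)=R'$. The ample model $V$ of $D$ is a crepant model of $\Spec R$, and $V\setminus D=\Spec R'$. Apply Theorem \ref{thm:descent}.
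\end{proof}

Let $(Y,\Delta)$ be weak Fano and $g\colon Y\to W$ a birational morphism. The negativity lemma gives $H_Y=g^*H_W-N$ with $N\geq0$. Thus $(W,g_*\Delta)$ is a weak Fano orbifold $\sW$ dominated by $\sY$. Here is a partial converse to Proposition \ref{prop:dom}.

\begin{proposition}\label{prop:up}
Suppose that $g$ is an isomorphism outside a point $x\in W$ with stabilizer $G$, and that:
\begin{enumerate}[(i)]
\item the stabilizers of $\sY$ over $x$ are abelian;
\item there are torsion line bundles on $\sY$ and $\sW$, agreeing away from $x$, such that $G\cap\SL_2$ acts faithfully on the fibre of the second one at $x$.
\end{enumerate}
If $\sW$ is good, then $\sY$ is good. Condition (ii) is automatic when $G\cap\SL_2$ is trivial.
\end{proposition}

\begin{proof}
If $N=0$, the two rings coincide. Otherwise the support of $N$ is all of $g^{-1}(x)$. In particular, $H_W$ is positive on every curve through $x$.

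Let $D$ be the pull-back of $N$ to $Z_Y$, and let $V_0$ be its ample model over $Z_g$. We keep the name $D$ for its transforms. Allowing poles along $D$ shows that $V_0\setminus D=Z_W$. By Lemma \ref{lem:abelian} and Theorem \ref{thm:descent}, all points of $V_0$ over $x$ are good.

Over a neighbourhood of $x$, the divisor $D$ is $\Q$-linearly equivalent on $Z_Y$ to the zero section. On $V_0$ the latter becomes the zero section $W\subset Z_W$, which is disjoint from $D$. Since $D$ is ample over $Z_g$, it contains no complete curve. Hence $D$ is nef over $R(Y,\Delta)$. Its ample model $V_0\to V$ over $R(Y,\Delta)$ satisfies
\[
V\setminus D=\Spec R(W,g_*\Delta).
\]

The fibre of $V_0$ over the vertex of $\Spec R(Y,\Delta)$ is $W\cup\ell$, where $\ell$ is the closure of the line over $x$ in $Z_W$. The map $V_0\to V$ contracts $W$ to the vertex of $\Spec R(W,g_*\Delta)$, and is an isomorphism along $\ell\setminus W$. So the closed fibre of $V$ is an irreducible curve of good points.

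The transversal singularity along $\ell$ is $\C^2/(G\cap\SL_2)$. By (ii), it is cyclic, and a torsion Weil divisor on $V$ generates its class group. Proposition \ref{prop:glue} applies.
\end{proof}

We record one computation of $G\cap\SL_2$. Let $\mu_r$ act on $\C^2_{u,v}$ with weights $(1,q)$, and extract an $m$-th root of $v$. The stabilizer is $G=\{(\zeta,\lambda):\zeta^r=1,\ \lambda^m=\zeta^q\}$. It is abelian, and
\begin{equation}\label{eq:gcd}
|G\cap\SL_2|=\gcd(r,m+q).
\end{equation}

\subsection{Ruled orbifolds}\label{ssec:ruled}

\begin{proposition}\label{prop:sections}
Let $(Y,\Delta)$ be weak Fano with abelian stabilizers, and let $f\colon Y\to\PP^1$ be a $\PP^1$-fibration with irreducible fibres. If the horizontal part of $\Delta$ consists of at most two sections, then $(Y,\Delta)$ is good.
\end{proposition}

\begin{proof}
The crepant model $Z_f$ has closed fibre $\PP^1$, whose points are good by Lemma \ref{lem:abelian}. Let $m_1,m_2\geq1$ be the orders of the sections, adding sections of order one if necessary. The transversal singularity is the anticanonical cone over a line with orbifold points of orders $m_1,m_2$. It is of type $A_{m_1+m_2-1}$, and the first section gives a divisor $B$ generating its class group.

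The fibres are irreducible. So on $Z_Y$ the divisor $B$ is $\Q$-linearly equivalent to a combination of the zero section and a pull-back from $\PP^1$. Thus $B$ is $\Q$-Cartier on $Z_f$, and Proposition \ref{prop:glue} applies.
\end{proof}

\begin{proposition}\label{prop:bisection}
Let $\sS\to\sC$ be a $\PP^1$-bundle over an orbifold projective line. Let $\sE\subset\sS$ be a smooth connected divisor of degree two over $\sC$, with $\deg K_\sE<0$. If the $m$-th root stack $\sW$ of $\sS$ along $\sE$ is weak Fano, then it is good.
\end{proposition}

\begin{proof}
Let $\sD$ be the root divisor and $f\colon\sW\to\sC$ the projection. Then $H=-K_\sW=L+\sD$, where $L=-(K_\sS+\sE)$ is pulled back from a line bundle of positive degree on $\sC$. Let $\nu\colon\sW\times_\sC\sE\to\sW$ be the double cover. For $0\leq a\leq m$, the graph of $a\sD\to\sE$ defines a rank two bundle
\[
T_a=\ker(\nu_*\sO\to\sO_{a\sD}).
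\]

On fibres, $T_0\simeq\sO^2$ and $T_m\simeq\sO(-1)^2$. Moreover $T_a/T_{a+1}=\sO_\sD(-a\sD)$. By the semiorthogonal decomposition of a root stack \cite[Theorem 1.6]{IUa}, the $T_a$ generate locally over $\sC$.

For $k\geq0$, the sheaf $\HHom(T_a,T_b)(k\sD)$ contains $\HHom(T_0,T_m)$, with quotient finite over $\sC$. So its $R^1f_*$ vanishes. Twist the $T_a$ by finitely many line bundles containing all characters of the stabilizers of $\sC$. Their pull-backs form a relative tilting bundle for the total space of $\omega_\sW$ over $Z_f$. By (N2) and Lemma \ref{lem:univ}, it remains to prove
\begin{equation}\label{eq:rigid}
H^1\bigl(\sC,f_*(\EEnd T_a\otimes\sO(kH))\bigr)=0\qquad(k\geq0).
\end{equation}

The double cover is normal, and $\sD$ splits on it as $\sD_1+\sD_2$, with $T_a=\nu_*\sO(-a\sD_1)$. Multiplication and the covering involution give an inclusion
\[
\nu_*\sO\oplus\nu_*\sO(a\sD_2-a\sD_1)\subset\EEnd T_a,
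\]
which is an equality over the generic point of $\sC$. It suffices to prove the analogue of \eqref{eq:rigid} for these two summands.

Let $\Sigma_1,\Sigma_2$ be the two tautological sections of $\sS\times_\sC\sE\to\sE$. They are numerically equivalent, because their difference is numerically a multiple of a fibre and is anti-invariant. For $b\in\{0,a\}$, the sheaf $\sO(kH+b\sD_2-b\sD_1)$ pushes forward to the line bundle
\[
kL+j_1\Sigma_1+j_2\Sigma_2,\qquad j_1=\lfloor(k-b)/m\rfloor,\quad j_2=\lfloor(k+b)/m\rfloor.
\]
Put $j=j_1+j_2$, so that $-1\leq j\leq2k/m$. If $j=-1$, its direct image on $\sE$ is zero. Otherwise it is numerically $\frac{jm}2H+(k-\frac{jm}2)L$, which is nef, so its direct image is a nef vector bundle. Since $\deg K_\sE<0$, Serre duality shows that such a bundle has no $H^1$.
\end{proof}

\subsection{Roots of tubular curves}\label{ssec:tub}

\begin{proposition}\label{prop:tubular}
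Let $S$ be $\PP^2$, $\FF_0$, $\FF_2$ or the del Pezzo surface of degree six. Let a non-trivial cyclic group $\Gamma$ act on $S$, preserving a smooth curve $E\in|-K_S|$ and acting faithfully on $H^0(\omega_E)$. For $m\geq2$, the $m$-th root stack $\sW$ of $\sS=[S/\Gamma]$ along $\sE=[E/\Gamma]$ is good.
\end{proposition}

\begin{proof}
Each of these surfaces has a standard full strong exceptional collection of line bundles whose classes are permuted by all automorphisms. Their degrees on $E$ are, respectively,
\[
(0,3,6),\qquad(0,2,2,4),\qquad(0,2,4,6),\qquad(0,2,2,2,3,3).
\]
In degree six the collection consists of $\sO$, the three conic classes and the two pull-backs of a line. In each case the degrees lie in $[0,\alpha]$ with $\alpha<d=K_S^2$. Pushing their sum forward to $\sS$ gives a tilting bundle $T$, invariant under twisting by characters of $\Gamma$.

The curve $\sE$ is a weighted projective line of tubular type; we measure slopes on $E$. It has tilting bundles, its indecomposable bundles are semistable, and its derived autoequivalences act transitively on $\Q\cup\{\infty\}$ by fractional linear maps \cite{LM}. Twist a tilting bundle so that its slopes are near $+\infty$, and apply an autoequivalence. Up to a shift, this gives tilting bundles with slopes in any prescribed open interval.

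Choose tilting bundles $U_1,\dots,U_{m-1}$ with slopes in disjoint, increasing subintervals of $(\alpha,d)$. We will use that $\Ext^1_\sE(A,A')=0$ when all slopes of $A$ are smaller than all slopes of $A'$.

Let $\rho\colon\sW\to\sS$ be the projection and $\sD$ the root divisor. For $A\in D(\sE)$, let $\Phi_i(A)$ be its pull-back to $\sD$, twisted by $\sO(-i\sD)$ and pushed forward to $\sW$. The functors $\Phi_1,\dots,\Phi_{m-1}$ and $\rho^*$ embed the components of a semiorthogonal decomposition of $D(\sW)$ \cite[Theorem 1.6]{IUa}.

Let $\sU$ be the closure of $\rho^*T$ and the $\Phi_i(U_i)$ under extensions, summands and $[1]$. It contains $\rho^*A$ if $\Ext^{>0}(T,A)=0$, and it contains $\Phi_i(A)$ if $\Ext^{>0}(U_i,A)=0$. By gluing of silting objects \cite[\S2]{AI}, there is a classical generator $P\in\sU$ with $\Ext^{>0}(P,\sU)=0$. Concretely, one extends each tilting object universally by non-negative shifts of those that follow it in the decomposition.

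We have $\omega_\sW^{-1}=\sO(\sD)\otimes\chi$ for a character $\chi$ of $\Gamma$. We check on generators that $\sU\otimes\omega_\sW^{-1}\subset\sU$.
\begin{itemize}
\item The twist of $\rho^*T$ is an extension of $\Phi_{m-1}(T(\sE)|_\sE)$ by $\rho^*T$. The slopes of $T(\sE)|_\sE$ are at least $d$.
\item For $i\geq2$, the twist of $\Phi_i(U_i)$ is $\Phi_{i-1}(U_i\otimes\chi)$. The slopes of $U_i$ exceed those of $U_{i-1}$.
\item The twist of $\Phi_1(U_1)$ is $\Phi_0(A)$, where $A=U_1\otimes\chi$. Regard $A$ as a sheaf on $\sS$. Then $\rho^*A\in\sU$, since the slopes of $A$ exceed $\alpha$. The kernel of $\rho^*A\to\Phi_0(A)$ is filtered by the $\Phi_i(A)$ with $0<i<m$, and $\Phi_i(A)[1]\in\sU$.
\end{itemize}
Thus $\Ext^{>0}(P,P\otimes\omega_\sW^{-k})=0$ for all $k\geq0$. Apply (N2) to the pull-back of $P$ to the total space of $\omega_\sW$.
\end{proof}

\section{The birational geometry of non-exceptional surfaces}\label{sec:bir}

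Here we prove that a non-exceptional surface is good. Section \ref{ssec:model} replaces it by a surface with a boundary curve. The remaining subsections treat the three possible numerical dimensions of the anti-log-canonical class.

\subsection{A model with a boundary curve}\label{ssec:model}

\begin{lemma}\label{lem:model}
Let $X$ be a non-exceptional log del Pezzo surface. There are a birational klt surface $Y$ and a prime divisor $E\subset Y$ such that:
\begin{enumerate}[(i)]
\item $(Y,E)$ is lc, $L=-(K_Y+E)$ is semiample, and $L+\epsilon E$ is ample for small $\epsilon>0$;
\item the orbifold $\sY_m=(Y,(1-\frac1m)E)$ dominates $X$ for $m\gg0$;
\item either $L\equiv0$ or $(Y,E)$ is plt.
\end{enumerate}
\end{lemma}

\begin{proof}
If some effective $B\sim_\Q-K_X$ is not lc, then scaling, tie-breaking and adding a general divisor give an lc one with a unique lc place $E$. Otherwise choose any non-klt $B$ and any lc place $E$.

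Let $Y_0\to X$ extract $E$; it is the identity if $E\subset X$. Then $Y_0$ is of Fano type, and $-(K_{Y_0}+(1-\epsilon)E)$ is big for small $\epsilon>0$. Its ample model $Y$ is of Fano type and independent of $\epsilon$. We have
\[
A_{Y,(1-\epsilon)E}\leq A_{Y_0,(1-\epsilon)E}\leq A_X.
\]
The divisor $E$ is not contracted, since otherwise $A_Y(E)\leq\epsilon$ for all small $\epsilon$. The crepant transform of $B$ on $Y$ is effective and contains $E$. So $(Y,E)$ is lc, and it is plt if the lc place is unique. The nef divisor $L$ is semiample because $Y$ is of Fano type.

Suppose that $L\not\equiv0$ and that $(Y,E)$ is not plt. Choose an effective $B'\sim_\Q L$ through the centre of a second lc place. Then $(Y,E+B')$ is not lc. Its crepant transform on $X$ is effective by (ii). So we were in the first case above, and $(Y,E)$ is plt, a contradiction.
\end{proof}

By Proposition \ref{prop:dom}, it suffices to show that $\sY_m$ is good for arbitrarily large $m$.

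\subsection{The log Calabi--Yau case}
We use two facts about a finite cyclic group $\Gamma$ acting on a rational surface. If no non-trivial element fixes a curve of positive genus pointwise, the action is linearizable \cite[Theorem 1]{Bla}. A linearizable $\Gamma$-Mori fibre space is $\PP^2$, a Hirzebruch surface, or a del Pezzo surface of degree $5$ or $6$ with $|\Gamma|$ equal to the degree. The second fact follows from Iskovskikh's classification of links \cite{Isk}; see \cite[Main Theorem]{PSY}.

\begin{proposition}\label{prop:CY}
Let $Y$ be a klt projective surface, and let $D$ be a reduced ample divisor such that $(Y,D)$ is lc and $K_Y+D\equiv0$. If $D$ is not a smooth elliptic curve, then $(Y,(1-\frac1m)D)$ is good for all $m\geq2$.
\end{proposition}

\begin{proof}
Let $\widehat Y\to Y$ be the cyclic cover, \'etale in codimension one, defined by the torsion class $K_Y+D$. Let $\Gamma$ be its group and $S$ its minimal resolution. The preimage $D_S$ of $D$ is a connected nodal anticanonical curve, so it is smooth elliptic or a cycle. The group $\Gamma$ acts faithfully on the $2$-form with poles along $D_S$. Its fixed curves are exceptional over $\widehat Y$, hence rational. So the action is linearizable.

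Suppose that $D_S$ is given orbifold structure making the quotient by $\Gamma$ weak Fano, and that we contract an orbit of disjoint $(-1)$-curves not contained in $D_S$. Then Proposition \ref{prop:up} applies to the quotients. Indeed, each such curve meets $D_S$ at one smooth point, so the stabilizers are abelian. At the centre, $G\cap\SL_2$ injects into $\Gamma$, since the kernel of $G\to\Gamma$ consists of reflections. A faithful character of $\Gamma$ thus provides the torsion line bundles.

\smallskip\noindent\textbf{Case 1:} \emph{$D_S$ is smooth.}

Then $S$ is a weak del Pezzo surface and $|\Gamma|\in\{2,3,4,6\}$. The quotient of the $m$-th root stack of $(S,D_S)$ is crepant over $(Y,(1-\frac1m)D)$. The equivariant minimal model program takes $S$ to one of the surfaces of Proposition \ref{prop:tubular}. That proposition and the preceding paragraph finish this case.

\smallskip\noindent\textbf{Case 2:} \emph{$D_S$ is a cycle.}

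Taking double residues shows that either $\Gamma$ is trivial, or it has order two and reverses the orientation of the cycle.

Consider any such triple $(S,D_S,\Gamma)$ with $D_S$ big. There is an invariant nef and big divisor $A=\sum a_iD_i$, with positive coefficients on all components of $D_S$. For divisible $k$, give $D_i$ the order $k/a_i$ and take the quotient by $\Gamma$. This is a weak Fano orbifold, whose log discrepancies, computed upstairs, are
\[
v\longmapsto A_{S,D_S}(v)+v(A)/k.
\]
Call the triple good if all these orbifolds are good. By Proposition \ref{prop:dom}, this does not depend on $A$ and is unchanged by blowing up an orbit of nodes. By Propositions \ref{prop:dom} and \ref{prop:up}, it is also unchanged by blowing up an orbit of smooth points of $D_S$, provided that the boundary stays big. It suffices to show that our triple is good.

The equivariant minimal model program reduces us to $\PP^2$ or $\FF_n$. On $\FF_n$ with $n\geq2$, there is a fixed point of $D_S$ outside the negative section: that section is either disjoint from $D_S$ or a component of it, and a reflection of the dual circle has two fixed points. The elementary transformation at this point leads to $\FF_{n-1}$. From $\FF_1$ we contract to $\PP^2$. On $\FF_0$ we blow up a fixed point of $D_S$ and contract the two rulings through it. All intermediate surfaces are toric, so the boundary stays big. We may therefore assume that $S=\PP^2$.

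If $D_S$ is a nodal cubic or a triangle, blow up a fixed node. If it is a conic and a line, blow up a fixed point of the conic which is not a node. In each case the boundary on $\FF_1$ consists of two invariant sections and possibly some fibres. If $\Gamma$ is non-trivial, it acts faithfully on the base and fixes no node. The quotient orbifolds thus have abelian stabilizers, and are good by Proposition \ref{prop:sections}.
\end{proof}

\subsection{The case of a pencil}

\begin{proposition}\label{prop:pencil}
In Lemma \ref{lem:model}, suppose that $L^2=0$ and $L\not\equiv0$. Then $\sY_m$ is good for arbitrarily large $m$.
\end{proposition}

\begin{proof}
The divisor $L$ defines a $\PP^1$-fibration $f\colon Y\to\PP^1$. The curve $E$ is a bisection, and $L\cdot E>0$. We can write $K_Y+E\sim f^*A$, where $A$ is a $\Q$-divisor and $f^*A$ is integral. Let $\sC$ be the orbifold line whose order at each point is the denominator $r$ of the coefficient of $A$.

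Over a chart of $\sC$ with group $\mu_r$, the normalized base change of $Y$ is \'etale in codimension one over $Y$. On it, $K+E$ is Cartier and plt. So it is smooth along $E$ and has Du Val singularities elsewhere. Take its minimal resolution and run the $\mu_r$-equivariant minimal model program over the chart. Every contracted curve meets $E$ once, so $E$ stays smooth.

The result is a $\PP^1$-bundle. Otherwise a generator $\sigma$ of $\mu_r$ would exchange the two components of a fibre. At the node it would act as $(u,v)\mapsto(v,\lambda u)$, where $\lambda$ is its eigenvalue on the base, a primitive $r$-th root of unity. Then $\sigma$ would have order $2r$, which is impossible.

Consider the stabilizer of a point of $E$ on the central fibre, and its weights along and normal to $E$. If $E$ is tangent to the fibre, the weights are $(1,2)$. If $\sigma$ exchanges the two points of $E$, then $\sigma^2$ acts trivially on the fibre and the weights are $(1,0)$. If it fixes both, the weights are $(1,\pm q)$, and elementary transformations centred on $E$ make $q=0$.

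These modifications glue to a $\PP^1$-bundle $\sS\to\sC$ with a smooth bisection $\sE$. It and the minimal resolution above have a common model $\sS'$, obtained from either by blowing up points of the bisection. For $m\gg0$, the $m$-th root stacks of $\sS'$ and $\sS$ along the bisection are weak Fano, because $L\cdot E>0$.

The root stack of $\sS$ is good by Proposition \ref{prop:bisection}. Take $m\equiv-1$ modulo all the orders $r$. By \eqref{eq:gcd}, $G\cap\SL_2$ is trivial at every centre of $\sS'\to\sS$. All stabilizers are abelian, so the root stack of $\sS'$ is good by Proposition \ref{prop:up}. It dominates $\sY_m$.
\end{proof}

\subsection{The big case}

\begin{lemma}\label{lem:rankone}
Let $(W,E)$ be a plt surface pair of Picard rank one, with $E$ prime and $-(K_W+E)$ ample. Then $(W,(1-\frac1m)E)$ is good for all $m$.
\end{lemma}

\begin{proof}
By adjunction, $E$ is a smooth rational curve through at most three singular points. If there are at most two, the different on $E$ has a $1$-complement consisting of two points. This extends to a reduced divisor $D\supsetneq E$ with $(W,D)$ lc and $K_W+D\sim0$ \cite[Proposition 4.4.1]{Pro}. Apply Propositions \ref{prop:CY} and \ref{prop:dom}.

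Suppose that there are three. Their minimal resolution $\widetilde W$ is a completion of $U=W\setminus E$. Its boundary is $E$ with three chains of curves of self-intersection at most $-2$. Every completion $W'$ of $U$ with simple normal crossing boundary maps to $\widetilde W$. Otherwise, on a minimal common resolution, the first curve contracted towards $W'$ would be the transform of a boundary curve of $\widetilde W$. It would have self-intersection $-1$ and at most two neighbours, and there is no such curve.

The surface $U$ is $\Q$-acyclic with quotient singularities, and its smooth locus has logarithmic Kodaira dimension $-\infty$. Such a surface is affine-ruled or isomorphic to $\C^2/G$ with $G$ small and non-cyclic \cite{MS}, \cite[Proposition 3.1]{Pal}. If $U$ were affine-ruled, some completion would have a boundary $0$-curve with a single neighbour \cite[Lemma 3.2]{Pal}. This is impossible on a blow-up of $\widetilde W$. So $U\simeq\C^2/G$.

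The completion $\PP^2/G$ also has three singular points on its boundary curve. The uniqueness just proved gives $W\simeq\PP^2/G$. Let $e$ be the order of the scalar subgroup of $G$. For $m=em'$, the orbifold is the quotient by $G$ of the weighted projective stack $\PP(m',m',1)$. Its anticanonical ring is a quotient singularity, so it is good by (N3). Proposition \ref{prop:dom} gives the remaining values of $m$.
\end{proof}

\begin{proposition}\label{prop:big}
In Lemma \ref{lem:model}, suppose that $L$ is big. Then $\sY_m$ is good for sufficiently divisible $m$.
\end{proposition}

\begin{proof}
Successively contract extremal rays on which $E$ is positive, as long as the contractions are birational. The curve $E$ is not contracted, and every centre lies on $E$. The pair stays plt, $L$ stays nef and big, and $L+\epsilon E$ stays ample. We end with a surface $W$ which has Picard rank one, or has a $\PP^1$-fibration with irreducible fibres and $E$ horizontal. In the second case $E$ is a section, because $L$ is big.

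Let $C$ be a contracted curve, or a reduced fibre of the final fibration. Then $(K+E+C)\cdot C<0$, so the different of $E$ on the normalization of $C$ has degree less than two. It has a coefficient at least one over $C\cap E$. Thus all its coefficients away from $E$ are less than one. By inversion of adjunction, the singular points of the surface on $C\setminus E$ are cyclic.

The points on $E$ have the form $\frac1r(1,q)$, with $\gcd(r,q)=1$ and $E$ an axis. So all stabilizers along $C$ are abelian.

The orbifold $(W,(1-\frac1m)E)$ is good by Lemma \ref{lem:rankone} or Proposition \ref{prop:sections}. Take $m$ divisible by the orders $r$ of all the centres. By \eqref{eq:gcd}, $G\cap\SL_2$ is trivial at each of them. Proposition \ref{prop:up} now carries goodness back to $\sY_m$.
\end{proof}

\begin{thm}\label{thm:good}
Every non-exceptional log del Pezzo surface $X$ is good.
\end{thm}

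\begin{proof}
Take $(Y,E)$ from Lemma \ref{lem:model}. Propositions \ref{prop:CY}, \ref{prop:pencil} and \ref{prop:big}, followed by Proposition \ref{prop:dom}, cover every case except that in which $L\equiv0$ and $E$ is a smooth elliptic curve.

In that case adjunction shows that $(Y,E)$ is plt and $K_Y+E\sim0$. So $A_X\geq A_{Y,E}\geq1$ on all divisors other than $E$. The elliptic curve $E$ cannot be exceptional over $X$, so $X$ has Du Val singularities. Its minimal resolution is $\PP^2$, or is a weak del Pezzo surface obtained from a Hirzebruch surface by blow-ups. It is good by (N3) and Propositions \ref{prop:sections} and \ref{prop:up}.
\end{proof}

\section{The derived category of \texorpdfstring{$\sZ$}{Z}}\label{sec:final}

It remains to pass from the vertex to the whole cone, and from there to $\sZ$.

\begin{thm}\label{thm:final}
Let $X$ be a non-exceptional log del Pezzo surface. Then $R=R(X)$ has a graded NCCR $\Lambda$, and $\sZ$ has a tilting sheaf with endomorphism algebra $\Lambda$.
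\end{thm}

\begin{proof}
\textbf{Step 1:} \emph{the grading.} We adapt \cite[Proposition 6.1]{KMV}. By Theorem \ref{thm:good}, some module $\widehat M$ gives an NCCR of the completion $\widehat R$ at the vertex $\mathfrak m$. The complement of the zero section in $\sZ$ is the canonical stack of the punctured cone. So $\widehat M$ defines a vector bundle on its base change to $\widehat R$, a regular stack of dimension two. The first cohomology of its endomorphism bundle is $H^2_{\mathfrak m}(\End\widehat M)=0$. Hence the Euler derivation lifts to an operator $\nabla$ on $\widehat M$ satisfying the Leibniz rule.

This operator preserves each $\mathfrak m^j\widehat M$. So $\widehat M$ is the product of its generalized eigenspaces, and $R_k$ raises eigenvalues by $k$. After choosing representatives of $\C/\Z$, their direct sum is a finitely generated graded module $M$ with completion $\widehat M$. The locus where $M$ gives an NCCR is open, is $\C^*$-invariant, and contains the vertex. Thus $\Lambda=\End_R(M)$ is an NCCR.

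\smallskip\noindent\textbf{Step 2:} \emph{the tilting sheaf.} Write $(k)$ for the twist by $\omega_\sX^{-k}$. Then $M=\bigoplus_kH^0(\sX,T(k))$ for a vector bundle $T$, and
\[
\Hom(T,T(k))=\Lambda_k,\qquad\Ext^1(T,T(k))=0\qquad(k\in\Z).
\]
Measure slopes against $-K_X$, normalized so that $\sO(1)$ has slope one. Let $T^{>j}$ be the part of the Harder--Narasimhan filtration with slopes greater than $j\in\Z$, and put $G_j=T^{>j}/T^{>j+1}$. The Rees module $\bigoplus_kT^{>-k}(k)$ defines an equivariant coherent sheaf $\sT$ on $\sZ$, filtered by the pull-backs of the $G_j(-j)$.

Restriction to the complement of the zero section gives triangles
\[
\RHom_\sZ(\sT,\sT)_k\to\RHom_\sX(T,T(k))\to Q_k.
\]
The first term is filtered by the complexes $\RHom(G_i,G_j(k))$ with $j+k\geq i$. These have no $\Ext^2$, by Serre duality and slopes. The third term is filtered by those with $j+k<i$. These have no $\Hom$, by slopes. It follows that $\End\sT=\Lambda$ and $\Ext^{>0}(\sT,\sT)=0$.

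Since $\Lambda$ has finite global dimension, $\sT$ generates a component of a semiorthogonal decomposition of $D(\sZ)$. As $\omega_\sZ$ is trivial, Grothendieck duality over $R$ makes this decomposition orthogonal. The stack $\sZ$ is connected with trivial generic stabilizer, so $D(\sZ)$ is indecomposable, as in \cite[\S4]{BKR}. Hence $\sT$ generates.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).

\bibitem[Bir]{Bir} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bla]{Bla} J. Blanc, \emph{Linearisation of finite abelian subgroups of the Cremona group of the plane}, Groups Geom. Dyn. 3 (2009).

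\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Bro]{Bro} N. Broomhead, \emph{Dimer models and Calabi--Yau algebras}, Mem. Amer. Math. Soc. 215 (2012).

\bibitem[Cha]{Cha} D. Chan, \emph{2-hereditary algebras and almost Fano weighted surfaces}, J. Algebra 478 (2017).

\bibitem[CI]{CI} A. Craw, A. Ishii, \emph{Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient}, Duke Math. J. 124 (2004).

\bibitem[Dao]{Dao} H. Dao, \emph{Remarks on non-commutative crepant resolutions of complete intersections}, Adv. Math. 224 (2010).

\bibitem[GR]{GR} G. Gugiatti, F. Rota, \emph{Full exceptional collections for anticanonical log del Pezzo surfaces}, arXiv:2205.00553.

\bibitem[HP]{HP} L. Hille, M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).

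\bibitem[IUa]{IUa} A. Ishii, K. Ueda, \emph{The special McKay correspondence and exceptional collections}, Tohoku Math. J. 67 (2015).

\bibitem[IUb]{IUb} A. Ishii, K. Ueda, \emph{Dimer models and the special McKay correspondence}, Geom. Topol. 19 (2015).

\bibitem[Isk]{Isk} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996).

\bibitem[IW]{IW} O. Iyama, M. Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. 197 (2014).

\bibitem[JK]{JK} J. M. Johnson, J. Koll\'ar, \emph{K\"ahler--Einstein metrics on log del Pezzo surfaces in weighted projective 3-spaces}, Ann. Inst. Fourier 51 (2001).

\bibitem[KMc]{KMc} S. Keel, J. McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. 140 (1999).

\bibitem[KMV]{KMV} B. Keller, D. Murfet, M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).

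\bibitem[Kin]{Kin} A. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[LM]{LM} H. Lenzing, H. Meltzer, \emph{The automorphism group of the derived category for a weighted projective line}, Comm. Algebra 28 (2000).

\bibitem[MS]{MS} M. Miyanishi, T. Sugie, \emph{Homology planes with quotient singularities}, J. Math. Kyoto Univ. 31 (1991).

\bibitem[NV]{NV} A. Nordskova, M. Van den Bergh, \emph{NCCRs of cones over del Pezzo surfaces}, arXiv:2604.11319.

\bibitem[Pal]{Pal} K. Palka, \emph{Classification of singular $\Q$-homology planes II: $\C^1$- and $\C^*$-rulings}, Pacific J. Math. 258 (2012); numbering as in arXiv:1201.2463.

\bibitem[PSY]{PSY} A. Pinardin, A. Sarikyan, E. Yasinsky, \emph{Linearization problem for finite subgroups of the plane Cremona group}, arXiv:2412.12022.

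\bibitem[Pro]{Pro} Yu. Prokhorov, \emph{Lectures on complements on log surfaces}, MSJ Memoirs 10, 2001.

\bibitem[Tom]{Tom} R. Tomonaga, \emph{Weak del Pezzo surfaces are characterized by the existence of 2-tilting bundles}, arXiv:2510.26199.

\bibitem[VdB]{VdB04} M. Van den Bergh, \emph{Non-commutative crepant resolutions}, in: The legacy of Niels Henrik Abel, Springer, 2004.

\bibitem[Yam]{Yam} R. Yamagishi, \emph{Moduli of $G$-constellations and crepant resolutions II: the Craw--Ishii conjecture}, arXiv:2209.11901.

\end{thebibliography}
\end{document}
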